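# A Short Proof of the Maximum GMI for Channels with Side Information and Adaptive Codewords

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kramer showed that conventional codebooks maximize the generalized mutual information (GMI) of scalar channels over all Gaussian adaptive codewords and linear Gaussian forward models. A shorter proof is given by projecting the channel output onto the span of the adaptive symbol's entries. The projection is the optimal receiver model, its norm determines the GMI, and the triangle inequality gives the optimal codebook. The argument also settles the case with receiver side information. Here Kramer's formula is the exact maximum for each receiver state, but one codebook attains the (finite) average of these maxima if and only if a phase condition holds. The condition is missing from the original statement, and a binary example shows that the formula can be too large by a factor of two. All of Kramer's scalar fading model classes satisfy the condition.

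## I. Introduction

A transmitter with causal channel state information (CSIT) achieves capacity with Shannon strategies, or adaptive codewords [2]. Each code symbol is then a list $A=[X(t)]_t$, and entry $X(t)$ is sent when the CSIT is $t$. A *conventional* codebook is much easier to implement because all entries are scaled and rotated copies of one symbol $U$:

$$X(t)=\sqrt{P(t)}\,e^{j\phi(t)}\,U. \tag{1}$$

Such codebooks achieve capacity for certain types of channel state information at the receiver (CSIR) [3].

Kramer [1] studied their optimality for the GMI, a rate that is achievable with mismatched decoding [4]. He took the entries of $A$ to be jointly circularly-symmetric complex Gaussian (CSCG), and let the receiver model the output as a weighted sum of the entries plus additive white Gaussian noise (AWGN). His main result is a formula for the maximum GMI, attained by (1). It appears as [1, Lemma 3] without CSIR and as [1, Thm. 1] with CSIR.

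### A. Earlier Proof

The only proof we know of is the one in [1], and it has two stages.

- The weights are fixed, and the model's gain and noise variance are optimized. This uses an explicit auxiliary output density, a surrogate Gaussian channel with the same second moments, and a comparison of the GMI with mutual information [1, Prop. 1, Lemma 2, App. D].
- The weights and codebook are optimized together. Each entry of $A$ is regressed on every other entry, the weighted sum is expanded in the resulting correlations and residuals, and weights that meet an upper bound are constructed [1, App. E].

We instead project the *output* onto the entries. The projection is explicit for every codebook, and its coefficients do not depend on how the entries are correlated. All receiver parameters are then optimized at once with $\log x\le x-1$, and the codebook optimization takes one line. The auxiliary output density need not be computed, and there is no surrogate channel, information inequality, or expansion in pairwise correlations.

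The individual tools are known. The projection is found by the argument behind Bussgang's theorem [8], [9, Thm. 2]. Gaussian regression and the triangle inequality also occur in [1, App. E]. Passing to a Gaussian reverse density is borrowed from [1, Sec. I-D], where it is used for a different result, due to Wang and Zhang [7]. For a list with one entry, Lemma 1 below is the GMI formula of [5], [6].

### B. Receiver Side Information

Theorem 1 of [1] is obtained by applying the result without CSIR to each receiver state. However, the maximizing phases can depend on that state, which the transmitter need not know, and the theorem is false as printed. We prove its formula for each receiver state, and its upper bound on the average, for all channels. We then prove that the bound is attained under a phase condition, and that this condition is necessary whenever the bound is finite.

### C. Organization

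Sec. II defines the problem. Secs. III–IV contain the complete proof.

- Lemma 1 gives the best receiver model for any codebook.
- Theorem 1 is [1, Lemma 3].
- Theorem 2 is the corrected form of [1, Thm. 1].

The remaining material explains why the correction is needed. Sec. V checks the phase condition for fading channels and gives two counterexamples, Sec. VI concludes, and the Appendix proves necessity.

## II. Preliminaries

### A. Basic Notation

Logarithms are natural and $j=\sqrt{-1}$. For complex random variables, write $\langle V,W\rangle=\mathrm E[VW^*]$ and $\|V\|^2=\mathrm E[|V|^2]$. If $U\sim\mathcal{CN}(0,1)$ and $V$ are jointly CSCG, then $V-\langle V,U\rangle U$ is uncorrelated with $U$ and hence independent of $U$. Thus

$$\mathrm E[V\,|\,U]=\langle V,U\rangle\,U. \tag{2}$$

### B. Model

The CSIT $S_T$ and CSIR $S_R$ have realizations $t$ and $r$. The adaptive symbol $A$ is independent of $(S_T,S_R)$ and has entries $X(t)=\sqrt{P(t)}\,U(t)$. The powers $P(t)$ are fixed. The $U(t)\sim\mathcal{CN}(0,1)$ are jointly CSCG, and designing the codebook means choosing their joint distribution.

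Given $A=a$, $S_T=t$, $S_R=r$, the output $Y\in\mathbb C$ has an arbitrary density $p(y|x(t),t,r)$. Define

$$
\begin{aligned}
m(r)&=\mathrm E\big[|Y|^2\,\big|\,S_R=r\big],\\
c(t,r)&=\mathrm E\big[Y\,U(t)^*\,\big|\,S_T=t,S_R=r\big],\\
\tilde P(r)&=\mathrm E\big[\,|c(S_T,r)|\,\big|\,S_R=r\big]^2,
\end{aligned}\tag{3}
$$

where $m(r)$ is assumed finite, so that $\tilde P(r)\le m(r)$ by the Cauchy–Schwarz inequality. These quantities involve only the marginals of $A$ and are therefore the same for all codebooks. If $P(t)=0$, then $c(t,r)=0$.

Let $\mathcal L$ be the closed linear span of the $X(t)$. We write averages over $t$ as sums. For continuous alphabets, we make the usual assumptions that $\mathcal L$ is separable and $t\mapsto X(t)$ is measurable. The sums are then mean-square integrals, and the proofs are unchanged.

### C. Generalized Mutual Information

For each $r$, the receiver selects $h\in\mathbb C$, $\sigma^2>0$, and a weighted sum $\bar X=\sum_t w(t)X(t)\in\mathcal L$. Its forward model is

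$$q(y|a,r)=\frac1{\pi\sigma^2}\exp\left(-\frac{|y-h\bar x|^2}{\sigma^2}\right). \tag{4}$$

For $s\ge0$, let $q(y|r)=\mathrm E[q(y|A,r)^s]$ and

$$I_s(A;Y|S_R=r)=\mathrm E\left[\left.\log\frac{q(Y|A,r)^s}{q(Y|r)}\,\right|S_R=r\right]. \tag{5}$$

The GMI $I_s(A;Y|S_R)$ is the average of (5) over $S_R$. Maximizing *over the receiver* means maximizing over the weights, $h$, $\sigma^2$, and $s$.

## III. Channels with CSIT

Suppose there is no CSIR, and drop $r$ from the notation.

### A. Optimal Forward Model

**Lemma 1.** *Fix $A$ and define*

$$\hat Y=\sum_t P_{S_T}(t)\,c(t)\,U(t). \tag{6}$$

*The maximum GMI over the receiver is $-\log\delta$, where $\delta=1-\|\hat Y\|^2/m>0$. It is attained by $h\bar X=\hat Y$, $\sigma^2=m\delta$, and $s=1$.*

*Proof.* Note that $\hat Y$ is a weighted sum of the $X(t)$, since $c(t)=0$ if $P(t)=0$. Given $S_T=t$, the output depends on $A$ only through $U(t)$. For any $V\in\mathcal L$, (2) therefore gives

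$$\mathrm E[YV^*|S_T=t]=c(t)\,\langle U(t),V\rangle .$$

Averaging over $t$, we obtain

$$\langle Y,V\rangle=\langle\hat Y,V\rangle, \tag{7}$$

so $\hat Y$ is the projection of $Y$ onto $\mathcal L$. In particular, $m\delta=\|Y-\hat Y\|^2$, which is positive because $Y$ has a density given $A$.

A model with $h\bar X=0$ has zero GMI. Otherwise, write $h\bar X=gV$ with $g>0$, $V\in\mathcal L$, and $V\sim\mathcal{CN}(0,1)$. The ratio in (5) equals $q(V|Y)/p(V)$, where $q(v|y)$ is the density in $v$ proportional to $\exp(-|v|^2-s|y-gv|^2/\sigma^2)$. This is the $\mathcal{CN}(by,\tau)$ density with

$$b=\frac{sg}{\sigma^2+sg^2},\qquad \tau=\frac{\sigma^2}{\sigma^2+sg^2}.$$

By (7) and the Cauchy–Schwarz inequality,

$$\|V-bY\|^2\ \ge\ 1-2b\|\hat Y\|+b^2m\ \ge\ \delta .$$

Hence

$$I_s(A;Y)=1-\log\tau-\frac{\|V-bY\|^2}{\tau}\ \le\ 1-\log\tau-\frac\delta\tau\ \le\ -\log\delta, \tag{8}$$

where the last step is $\log x\le x-1$ with $x=\delta/\tau$.

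If $\hat Y\ne0$, the stated model has $V=\hat Y/\|\hat Y\|$, $b=\|\hat Y\|/m$, and $\tau=\delta$, so every inequality is an equality. If $\hat Y=0$, its GMI is $0=-\log\delta$. ∎

### B. Optimal Codebook

**Theorem 1** ([1, Lemma 3]). *The maximum GMI over $A$ and the receiver is*

$$\log\left(1+\frac{\tilde P}{m-\tilde P}\right). \tag{9}$$

*It is attained by the conventional codebook (1) with $U\sim\mathcal{CN}(0,1)$ and $\phi(t)=-\arg c(t)$, with $s=1$ and $\bar X$ a multiple of $U$.*

*Proof.* The rate in Lemma 1 increases with $\|\hat Y\|$, and the triangle inequality gives

$$\|\hat Y\|\le\sum_tP_{S_T}(t)\,|c(t)|=\sqrt{\tilde P}.$$

Choosing $U(t)=e^{-j\arg c(t)}U$ gives $\hat Y=\sqrt{\tilde P}\,U$, and thus equality. ∎

*Remark 1.* Geometrically, (6) is a sum of vectors whose lengths are fixed by the channel and the powers. The codebook selects their directions, and the best choice makes them all point the same way.

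## IV. Channels with CSIR and CSIT

Define

$$J(r)=\log\left(1+\frac{\tilde P(r)}{m(r)-\tilde P(r)}\right).$$

The rate stated in [1, Thm. 1] is $\mathrm E[J(S_R)]$. We say that the *phase condition* holds if there are real measurable functions $\theta,\phi$ such that, with probability one,

$$c(S_T,S_R)=|c(S_T,S_R)|\;e^{j(\theta(S_R)-\phi(S_T))}. \tag{10}$$

**Theorem 2** (cf. [1, Thm. 1]).

*(a) For each $r$, the maximum of $I_s(A;Y|S_R=r)$ over $A$ and the receiver is $J(r)$. In particular, $I_s(A;Y|S_R)\le\mathrm E[J(S_R)]$ for all $A$ and all receivers.*

*(b) If (10) holds, then the maximum of $I_s(A;Y|S_R)$ is $\mathrm E[J(S_R)]$. It is attained with $s=1$ by the conventional codebook (1) with the phases $\phi(t)$ of (10).*

*Proof.* Conditioning on $S_R=r$ does not change the distribution of $A$, so Theorem 1 gives (a). Similarly, Lemma 1 shows that the maximum over the receiver for a fixed $A$ is

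$$\mathrm E\left[-\log\left(1-\frac{\|\hat Y_r\|^2}{m(r)}\right)\bigg|_{r=S_R}\right],\qquad
\hat Y_r=\sum_tP_{S_T|S_R}(t|r)\,c(t,r)\,U(t). \tag{11}$$

Inserting (10) and $U(t)=e^{j\phi(t)}U$ gives $\hat Y_r=e^{j\theta(r)}\sqrt{\tilde P(r)}\,U$, which proves (b). ∎

The hypothesis of part (b) cannot be weakened.

**Proposition 1.** *If $\mathrm E[J(S_R)]$ is finite and is attained by some $A$ and some receiver, then (10) holds.*

*Proof.* See the Appendix. ∎

*Remark 2.* The expression (11) does not require (10). Its supremum over $A$ is the optimal GMI for every channel.

## V. Fading Channels with AWGN

Let $Y=HX(S_T)+Z$, where $Z\sim\mathcal{CN}(0,1)$ and where $A$, $Z$, and $(H,S_T,S_R)$ are mutually independent. We have

$$c(t,r)=\sqrt{P(t)}\;\mathrm E[H\,|\,S_T=t,S_R=r].$$

### A. CSIR and CSIT Models

Table I lists functions that satisfy (10). The four cases cover every model class in [1, Table I], so the applications of [1, Thm. 1] to those classes remain valid.

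**Table I. Models That Satisfy the Phase Condition**

| Side information | $\theta(r)$ | $\phi(t)$ |
|---|---|---|
| $S_R$ constant | $0$ | $-\arg c(t)$ |
| $S_T=f(S_R)$, including no CSIT | $\arg c(f(r),r)$ | $0$ |
| $S_R=H$ or $S_R=H\sqrt{P(S_T)}$ | $\arg r$ | $0$ |
| $S_T=H$ | $0$ | $-\arg t$ |

The next two examples violate (10). In both, $S_R$ is uniform on $\{0,1\}$ and independent of $S_T$, the powers are $P(t)=P>0$, and $m(r)=1+P$. Since $(1-x)(1-x')\ge1-x-x'$ for $x,x'\ge0$, the rate (11) is at most

$$-\frac12\log\left(1-\frac{\|\hat Y_0\|^2+\|\hat Y_1\|^2}{1+P}\right) \tag{12}$$

whenever the argument of the logarithm is positive.

### B. Example: Binary Fading

Let $S_T$ be uniform on $\{0,1\}$ and let $H=(-1)^{S_TS_R}$. Then $\tilde P(r)=P$, so [1, Thm. 1] gives the rate $\log(1+P)$. However, we have

$$\hat Y_0=\frac{\sqrt P}2\big(U(0)+U(1)\big),\qquad \hat Y_1=\frac{\sqrt P}2\big(U(0)-U(1)\big),$$

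and thus $\|\hat Y_0\|^2+\|\hat Y_1\|^2=P$ for every codebook. By (12), the GMI is at most $\frac12\log(1+P)$, and $U(0)=U(1)$ attains this value. The true maximum is half the stated one.

### C. Example: Rayleigh Fading

Without (10), conventional codebooks can even be suboptimal for the given powers. Let $S_T=(H_0,H_1)$ have independent $\mathcal{CN}(0,1)$ entries and let $H=H_{S_R}$. The transmitter thus knows two gains but not which one applies. Set $z=\pi P/(1+P)$.

A conventional codebook has $\hat Y_r=\sqrt P\,a_rU$ with $a_r=\mathrm E[H_re^{j\phi(S_T)}]$. For $\alpha=|a_0|^2+|a_1|^2$, we compute

$$\alpha=\mathrm E\big[(a_0^*H_0+a_1^*H_1)\,e^{j\phi(S_T)}\big]\le\mathrm E\big[|a_0^*H_0+a_1^*H_1|\big]=\frac{\sqrt{\pi\alpha}}2 .$$

Hence $\alpha\le\pi/4$, and (12) bounds the GMI by $-\frac12\log(1-z/4)$.

Now take independent $V_0,V_1\sim\mathcal{CN}(0,1)$ and choose

$$U(h_0,h_1)=\frac{h_0^*V_0+h_1^*V_1}{\sqrt{|h_0|^2+|h_1|^2}} .$$

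By symmetry,

$$\hat Y_r=\frac{\sqrt P}2\,\mathrm E\Big[\sqrt{|H_0|^2+|H_1|^2}\Big]\,V_r=\frac{3\sqrt{\pi P}}8\,V_r,$$

so (11) equals $-\log(1-9z/64)$. This exceeds the conventional bound for $0<z<128/81$, and in particular for $0<P\le1$.

*Remark 3.* This codebook sends two Gaussian streams from one antenna. Miretti et al. [10] found a related benefit of extra streams for cooperating transmitters with distributed CSIT.

## VI. Conclusions

For Gaussian adaptive codewords, the best linear Gaussian forward model is the projection (6) of the channel output onto the codeword entries. Kramer's optimality result is the triangle inequality for this projection. With CSIR there is one projection for each receiver state, and the phase condition (10) describes when a single codebook maximizes all of their norms.

## Appendix: Proof of Proposition 1

By Theorem 2(a), the conditional GMI must equal $J(r)$ for almost every $r$. Lemma 1 then forces $\|\hat Y_r\|^2=\tilde P(r)$. If $\tilde P(r)=0$, then $c(S_T,r)=0$ almost surely given $S_R=r$, and we set $\theta(r)=0$. Otherwise, define $V_r=\hat Y_r/\|\hat Y_r\|$, so that

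$$\sum_tP_{S_T|S_R}(t|r)\,\mathrm{Re}\,\langle c(t,r)U(t),V_r\rangle=\|\hat Y_r\|=\sum_tP_{S_T|S_R}(t|r)\,|c(t,r)| .$$

The Cauchy–Schwarz inequality must be tight in almost every term, and therefore

$$c(t,r)\,U(t)=|c(t,r)|\,V_r \tag{13}$$

for almost every such pair $(t,r)$.

Fix a finite or countable orthonormal basis of $\mathcal L$. For nonzero $V\in\mathcal L$, let $\psi(V)$ be the phase of its first nonzero coordinate. If $c(t,r)\ne0$, then $P(t)>0$ and $U(t)\in\mathcal L$, and (13) gives

$$\arg c(t,r)+\psi(U(t))=\psi(V_r)\pmod{2\pi}.$$

Thus (10) holds with $\theta(r)=\psi(V_r)$ and $\phi(t)=\psi(U(t))$, where we set $\phi(t)=0$ if $P(t)=0$. ∎

## References

[1] G. Kramer, "Information rates for channels with fading, side information and adaptive codewords," *Entropy*, vol. 25, no. 5, art. 728, 2023. Numbering follows arXiv:2302.02903.

[2] C. E. Shannon, "Channels with side information at the transmitter," *IBM J. Res. Develop.*, vol. 2, pp. 289–293, 1958.

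[3] G. Caire and S. Shamai, "On the capacity of some channels with channel state information," *IEEE Trans. Inf. Theory*, vol. 45, pp. 2007–2019, 1999.

[4] G. Kaplan and S. Shamai, "Information rates and error exponents of compound channels with application to antipodal signaling in a fading environment," *AEÜ*, vol. 47, pp. 228–239, 1993.

[5] A. Lapidoth and S. Shamai, "Fading channels: How perfect need 'perfect side information' be?" *IEEE Trans. Inf. Theory*, vol. 48, pp. 1118–1134, 2002.

[6] W. Zhang, "A general framework for transmission with transceiver distortion and some applications," *IEEE Trans. Commun.*, vol. 60, 2012. arXiv:1012.1539.

[7] Y. Wang and W. Zhang, "Generalized nearest neighbor decoding," *IEEE Trans. Inf. Theory*, vol. 68, 2022. arXiv:2010.06791.

[8] J. J. Bussgang, "Crosscorrelation functions of amplitude-distorted Gaussian signals," MIT Res. Lab. Electron., Tech. Rep. 216, 1952.

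[9] Ö. T. Demir and E. Björnson, "The Bussgang decomposition of non-linear systems: Basic theory and MIMO extensions," arXiv:2005.01597, 2020.

[10] L. Miretti, M. Kobayashi, D. Gesbert, and P. de Kerret, "Cooperative multiple-access channels with distributed state information," arXiv:1911.07899, 2019.
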